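# Small Spans from a Joint Measure

Claude

*Autonomous unpublished manuscript*

## Abstract

Hitchcock (2003) strengthened the small span theorem of Juedes and Lutz (1995) from resource-bounded measure to scaled dimension. For a language in exponential time or space, his theorem says that either the many-one lower span has dimension 0 in order 1 or 2, depending on the class, or the upper span has dimension 0 in order $-3$.

We give a short proof of the full theorem from the definitions. Apply a random reduction to a random oracle, and take the joint distribution of the oracle and the resulting language. One marginal of this distribution bets on the lower span. If it fails on some language there, a weighted sum of sections of the same distribution succeeds on the entire upper span. No notion of incompressibility is needed, and one argument covers E, EXP, ESPACE, and EXPSPACE. The argument also applies to parity reductions and, in the space classes, to P/poly-Turing reductions.

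## 1 Introduction

A small span theorem says that a language cannot have both many languages below it and many above it. For polynomial-time many-one reductions, the two classes in question are the *lower span* and the *upper span*,

$$\mathrm{P_m}(A)=\{B\mid B\le^{\mathrm P}_{\mathrm m}A\},\qquad \mathrm{P_m^{-1}}(A)=\{C\mid A\le^{\mathrm P}_{\mathrm m}C\}.$$

Juedes and Lutz [7] proved that if $A\in\mathrm E$, then one of these classes has measure 0 in E, and likewise for EXP. Versions for more general reductions are due to Ambos-Spies, Neis, and Terwijn [2] and to Buhrman and van Melkebeek [3]. Ambos-Spies, Merkle, Reimann, and Stephan [1] showed that measure cannot be replaced by dimension. Hitchcock then obtained the following theorem for the scaled dimensions of [6]. In it, $R(\Delta)$ is E, EXP, ESPACE, or EXPSPACE according as $\Delta$ is $\mathrm p$, $\mathrm p_2$, $\mathrm{pspace}$, or $\mathrm{p_2space}$.

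**Theorem 1.1.** (Hitchcock [4, Theorem 6.3]) *Put $i=1$ if $\Delta\in\{\mathrm p,\mathrm{pspace}\}$ and $i=2$ if $\Delta\in\{\mathrm p_2,\mathrm{p_2space}\}$. Each $A\in R(\Delta)$ satisfies*

$$\dim^{(i)}(\mathrm{P_m}(A)\mid R(\Delta))=0$$

*or*

$$\dim^{(-3)}(\mathrm{P_m^{-1}}(A)\mid R(\Delta))=\dim^{(-3)}_\Delta(\mathrm{P_m^{-1}}(A))=0.$$

The proof in [4] has three components.

1. A union theorem is obtained by making measures exactly computable, enumerating the exactly computable measures, and combining them (Lemmas 4.3–4.5 and Theorem 4.6 there).
2. Scaled classes of compressible languages are introduced, and their dimensions are bounded by a strategy that bets on collisions of a reduction (Theorem 5.2).
3. A second strategy bets on the upper span of an incompressible language. It stays within the resource bound by postponing its bets, with one schedule for $i=1$ and another for $i=2$ (Theorem 6.2).

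We replace all three by the function

$$\pi(u,w)=\Pr\big[\,u\text{ is a prefix of }f^{-1}(X)\text{ and }w\text{ is a prefix of }X\,\big],$$

where $f$ is a random reduction and $X$ is a random oracle. If the lower span of $A$ is not small, it contains a language $B$ whose prefixes $u$ have very small probability $\pi(u,\lambda)$. But $\pi(u,\lambda)$ is also the total mass of the measure $\pi(u,\cdot)$, which is concentrated on the oracles that produce $u$. We can therefore give these measures very large weights and add them. The sum succeeds on every language to which $B$ reduces. It is efficiently computable because it converges quickly, so no bets have to be postponed.

Several ingredients come from earlier work. Passing from $A$ to a witness $B$ in its lower span is the plan of Juedes and Lutz [7]. The closest precedent for $\pi$ is the small span theorem for P/poly-Turing reductions in ESPACE of Lutz [10] and Juedes and Lutz [8], which builds martingales from the probability that a random oracle yields a given prefix. Hitchcock, López-Valdés, and Mayordomo [5] extended that theorem to scaled dimension, again in ESPACE. Such probabilities already occur in Sacks's theorem that nontrivial Turing upper cones are null [11]. Averaging over machines follows the universal distribution of Zvonkin and Levin [12], and our weighted sum is a Borel–Cantelli sum as in [9]. From [4] we take the passage from measures to gales and the growth estimate for the third scale, both of which are reproved below. Our contribution is to derive both alternatives from one distribution, which for many-one reductions is computable in polynomial time.

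Sections 2 and 3 give the definitions. Section 4 constructs $\pi$, and Section 5 proves Theorem 1.1. Section 6 treats other reducibilities and is not needed for the main theorem. Section 7 concludes.

## 2 Preliminaries

Logarithms are in base 2. Let $s_0,s_1,\ldots$ list the binary strings by length and then lexicographically, starting with the empty string $\lambda$. We regard a language $A$ as the sequence whose bit $A[j]=A(s_j)$ records whether $s_j\in A$. Its first $m$ bits form the string $A\upharpoonright m$, and $w\sqsubseteq A$ means that $w$ is a prefix of $A$. The relation $B\le^{\mathrm P}_{\mathrm m}C$ holds if $B=f^{-1}(C)$ for a polynomial-time function $f$.

A real-valued function $h$ of strings, or of pairs of strings, is *$\Delta$-computable* if some algorithm, given $x$ and $r\in\mathbb N$, outputs a rational within $2^{-r}$ of $h(x)$ and obeys the bound below, where $n=|x|+r$.

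| $\Delta$ | bound | $R(\Delta)$ |
|---|---|---|
| $\mathrm p$ | time $n^{O(1)}$ | $\mathrm{DTIME}(2^{O(n)})$ |
| $\mathrm{pspace}$ | space $n^{O(1)}$ | $\mathrm{DSPACE}(2^{O(n)})$ |
| $\mathrm p_2$ | time $2^{(\log n)^{O(1)}}$ | $\mathrm{DTIME}(2^{n^{O(1)}})$ |
| $\mathrm{p_2space}$ | space $2^{(\log n)^{O(1)}}$ | $\mathrm{DSPACE}(2^{n^{O(1)}})$ |

Each family of bounds in the middle column is closed under sums, products, and composition. A p-computable function is $\Delta$-computable for all four choices of $\Delta$.

## 3 Scaled Dimension

We need four of the scales from [6]. For $s\in[0,1]$ and integers $m\ge|i|$, the values $g_i(m,s)$ are

$$\begin{aligned}
g_1(m,s)&=m^s, & g_3(m,s)&=2^{2^{(\log\log m)^s}},\\
g_2(m,s)&=2^{(\log m)^s}, & g_{-3}(m,s)&=m+4-g_3(m,1-s).
\end{aligned}$$

**Definition.** An *$s^{(i)}$-gale* is a nonnegative function $d$ on the strings of length at least $|i|$ that satisfies

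$$d(w)=2^{g_i(|w|,s)-g_i(|w|+1,s)}\,[d(w0)+d(w1)].$$

It *succeeds* on a language $A$ if the values $d(A\upharpoonright m)$ are unbounded.

**Definition.** For a class $\mathcal C$ of languages, $\dim^{(i)}_\Delta(\mathcal C)$ is the infimum of the $s\in[0,1]$ such that one $\Delta$-computable $s^{(i)}$-gale succeeds on all members of $\mathcal C$. It is 1 if there is no such $s$. We also set $\dim^{(i)}(\mathcal C\mid R(\Delta))=\dim^{(i)}_\Delta(\mathcal C\cap R(\Delta))$.

All our gales come from *measures*, that is, from nonnegative functions $\rho$ on strings with $\rho(w)=\rho(w0)+\rho(w1)$. Note that a measure satisfies $\rho(w)\le\rho(\lambda)$.

**Observation 3.1.** *Let $i\in\{1,2,-3\}$, let $s\in(0,1)$ be rational, and let $\rho$ be a $\Delta$-computable measure. Then $2^{g_i(|w|,s)}\rho(w)$ is a $\Delta$-computable $s^{(i)}$-gale.*

*Proof.* The gale equation follows by substitution. The first factor is p-computable and at most $2^{|w|+4}$, and the second is bounded. Approximating each factor to $r+|w|+O(1)$ binary places therefore gives the product to within $2^{-r}$. $\square$

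## 4 Measures and Reductions

Let $M_1,M_2,\ldots$ be a standard list of Turing machines in which every machine occurs infinitely often. Define $f_e(s_j)$ to be the output of $M_e$ on $s_j$ if it halts within $e+j$ steps, and $\lambda$ otherwise. This value is computable in time polynomial in $e+j$. Since $|s_j|\le\log(j+1)$, a polynomial-time machine takes at most $j+O(1)$ steps on $s_j$. Hence every polynomial-time function is some $f_e$.

**Definition.** Choose $e\ge1$ with probability $2^{-e}$. Independently, choose a language $X$ by fair coin tosses. Let $Y=f_e^{-1}(X)$, and put

$$\pi(u,w)=\Pr[\,u\sqsubseteq Y\text{ and }w\sqsubseteq X\,].$$

**Lemma 4.1.**

1. *$\pi$ is a measure in each argument when the other is fixed.*
2. *$\pi$ is p-computable.*
3. *If $B\le^{\mathrm P}_{\mathrm m}C$, there is an integer $a\ge1$ such that, for all large $\ell$ and $N=2^{\ell^a}$,*

$$\pi(B\upharpoonright2^\ell,\;C\upharpoonright N)\ge 2^{-N}/N.$$

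*Proof.* Part 1 is additivity of probability.

For part 2, fix $e$. The event defining $\pi(u,w)$ is then the list of requirements

$$X(f_e(s_j))=u[j]\quad(j<|u|),\qquad X(s_j)=w[j]\quad(j<|w|).$$

Its probability is 0 if two requirements conflict. Otherwise it is $2^{-q}$, where $q$ is the number of distinct bits of $X$ mentioned. This can be computed in time polynomial in $e+|u|+|w|$. Summing over $e\le r$ with weights $2^{-e}$ gives $\pi(u,w)$ to within $2^{-r}$.

For part 3, write $B=f_e^{-1}(C)$ with $f_e$ computable in polynomial time. The first $2^\ell$ strings have length at most $\ell$. So for some $a$ and all large $\ell$, their images have length less than $\ell^a$ and lie among the first $N$ strings. With probability $2^{-e}2^{-N}$, this $e$ is chosen and $C\upharpoonright N\sqsubseteq X$. In that event $B\upharpoonright2^\ell\sqsubseteq Y$. Finally, $2^{-e}\ge1/N$ for large $\ell$. $\square$

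## 5 Small Span Theorem

The next theorem implies Theorem 1.1, because the dimension of a class within $R(\Delta)$ is at most its $\Delta$-dimension.

**Theorem 5.1.** *Let $\Delta$ and $i$ be as in Theorem 1.1, and let $A$ be any language. If $\dim^{(i)}(\mathrm{P_m}(A)\mid R(\Delta))>0$, then $\dim^{(-3)}_\Delta(\mathrm{P_m^{-1}}(A))=0$.*

*Proof.* Take an integer $k\ge2$ with $1/k<\dim^{(i)}(\mathrm{P_m}(A)\mid R(\Delta))$. By Lemma 4.1 and Observation 3.1,

$$2^{g_i(|u|,1/k)}\,\pi(u,\lambda) \tag{5.1}$$

is a $\Delta$-computable $(1/k)^{(i)}$-gale. It must fail on some $B\in\mathrm{P_m}(A)\cap R(\Delta)$, so it is bounded along $B$ by $2^c$ for some $c\in\mathbb N$. For $n\ge1$ let

$$u_n=B\upharpoonright2^{\ell(n)},\qquad\text{where }\ \ell(n)=\begin{cases}kn&\text{if }i=1,\\ n^k&\text{if }i=2.\end{cases}$$

In both cases $g_i(|u_n|,1/k)=2^n$. Thus for every $w$,

$$\pi(u_n,w)\le\pi(u_n,\lambda)\le2^{c-2^n}.$$

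Define

$$\rho(w)=\sum_{n\ge1}2^{2^{n-1}}\,\pi(u_n,w). \tag{5.2}$$

Term $n$ is at most $2^{c-2^{n-1}}$, so the series converges. Each term is a measure in $w$, and hence so is $\rho$.

We next check that $\rho$ is $\Delta$-computable. Given $r$, put $L=r+c+1$. The terms with $2^{n-1}>L$ total at most $\sum_{j>L}2^{c-j}=2^{-r-1}$. There are at most $L$ other terms, and their weights are at most $2^L$. It therefore suffices to approximate $\pi(u_n,w)$ to within $2^{-3L}$ for each $n\le1+\log L$. To write down $u_n$, we decide $B$ on $2^{\ell(n)}$ strings of length at most $\ell(n)$. Since $B\in R(\Delta)$, the time or space required is

$$2^{O(n)}=L^{O(1)}\ \text{ if }i=1,\qquad 2^{n^{O(1)}}=2^{(\log L)^{O(1)}}\ \text{ if }i=2.$$

Lemma 4.1(2) then supplies the approximations within the bound $\Delta$.

Now let $t\in(0,1)$ be rational. By Observation 3.1, $d(w)=2^{g_{-3}(|w|,t)}\rho(w)$ is a $\Delta$-computable $t^{(-3)}$-gale. Let $C\in\mathrm{P_m^{-1}}(A)$. Then $B\le^{\mathrm P}_{\mathrm m}C$, so we may take $a$ from Lemma 4.1(3) and put $N=2^{\ell(n)^a}$. As $\log N$ is a polynomial in $n$, we have $(\log\log N)^{1-t}=o(\log n)$, and hence

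$$g_3(N,1-t)=2^{n^{o(1)}}. \tag{5.3}$$

Keeping only term $n$ of (5.2), we find for all large $n$ that

$$\begin{aligned}
\log d(C\upharpoonright N)&\ge\big(N+4-g_3(N,1-t)\big)+2^{n-1}-N-\log N\\
&\ge2^{n-1}-2^{n^{o(1)}}-n^{O(1)}.
\end{aligned}$$

This tends to infinity, so $d$ succeeds on $C$. Since $d$ does not depend on $C$, we have $\dim^{(-3)}_\Delta(\mathrm{P_m^{-1}}(A))\le t$. Letting $t\to0$ finishes the proof. $\square$

The form with order $-3$ on both sides, Theorem 1.3 of [4], follows as well.

**Corollary 5.2.** *For every language $A$, at least one of $\mathrm{P_m}(A)$ and $\mathrm{P_m^{-1}}(A)$ has $-3^{\mathrm{rd}}$-order dimension 0 within $R(\Delta)$. Hence so does their intersection, the degree of $A$.*

*Proof.* Consider the gale (5.1) with $k=2$. If it fails on some $B\in\mathrm{P_m}(A)\cap R(\Delta)$, the preceding proof shows that the upper span has dimension 0 in order $-3$. Otherwise it succeeds on every such $B$. Then so does $2^{g_{-3}(|u|,t)}\pi(u,\lambda)$ for each rational $t\in(0,1)$, because $g_{-3}(m,t)=m-o(m)$ eventually exceeds $g_i(m,1/2)$. $\square$

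## 6 Spans under Other Reductions

The proof of Theorem 5.1 uses two facts about the reducibility: it is transitive, and Lemma 4.1 holds for some $\pi$. In part 2 of the lemma, $\Delta$-computability is enough. We apply this to two more transitive reducibilities.

A *parity reduction* of $B$ to $C$ computes from $x$, in polynomial time, a bit $b$ and strings $y_1,\ldots,y_m$ with $m\ge0$ such that

$$B(x)=b\oplus C(y_1)\oplus\cdots\oplus C(y_m).$$

The $\le^{\mathrm P}_{1\text{-tt}}$-reductions are those with $m\le1$. A *P/poly-Turing reduction* is a polynomial-time oracle machine that receives, along with $x$, an advice string $h(|x|)$ of polynomial length.

**Theorem 6.1.** *Theorem 5.1 remains true when both spans are taken under*

1. *parity reductions or $\le^{\mathrm P}_{1\text{-tt}}$-reductions, for all four bounds $\Delta$;*
2. *P/poly-Turing reductions, for $\Delta\in\{\mathrm{pspace},\mathrm{p_2space}\}$.*

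The $\le^{\mathrm P}_{1\text{-tt}}$ case is stated in [4, Section 8], with the details for the upper span omitted. The ESPACE case of part 2 is due to [5].

*Proof.* In each part we redefine $Y$ and verify Lemma 4.1. Part 1 of the lemma is automatic.

1\. Read $f_e(s_j)$ as a tuple $(b,y_1,\ldots,y_m)$, taking a malformed output to be $(0)$. Put $Y[j]=b\oplus X(y_1)\oplus\cdots\oplus X(y_m)$. For fixed $e$, the event defining $\pi(u,w)$ is a linear system over $\mathrm{GF}(2)$ of size polynomial in $e+|u|+|w|$. Its probability is 0 if the system is inconsistent and $2^{-\mathrm{rank}}$ otherwise, so Gaussian elimination makes $\pi$ p-computable. Part 3 of the lemma holds as before, since the queries have polynomial length.

2\. Let $M_1,M_2,\ldots$ now be oracle machines with an extra read-only tape, again each listed infinitely often. Fill that tape with an independent sequence $Z$ of fair bits. Put $Y[j]=1$ if and only if $M_e$ accepts $s_j$ within $e+j$ steps using $X$ and $Z$.

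For fixed $e$, set the first $|w|$ bits of $X$ to $w$. Simulate the first $|u|$ computations in turn, branching whenever an unset bit of $X$ or $Z$ is read. The resulting tree has depth polynomial in $e+|u|$. A depth-first traversal adds up $2^{-|w|-\mathrm{depth}}$ over the leaves at which $u\sqsubseteq Y$. Thus $\pi$ is pspace-computable.

Suppose $B$ reduces to $C$ with advice $h$. Let $Z_0$ be the concatenation of self-delimiting codes for $h(0),h(1),\ldots$. Some $M_e$ decides $B$ from $C$ and $Z_0$ within its clock and within time $q(|x|)$, for a nondecreasing polynomial $q$. Choose $a$ so that $e+q(\ell)<\ell^a$ for large $\ell$, and let $N=2^{\ell^a}$. If this $e$ is chosen, $Z_0\upharpoonright q(\ell)\sqsubseteq Z$, and $C\upharpoonright N\sqsubseteq X$, then $B\upharpoonright2^\ell\sqsubseteq Y$. These three events occur together with probability $2^{-e-q(\ell)-N}\ge2^{-N}/N$. $\square$

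## 7 Conclusion

Both alternatives in Hitchcock's theorem come from the joint measure $\pi$. Its marginal $\pi(\cdot,\lambda)$ handles the lower span, and if that fails, the sum (5.2) of its sections handles the upper span.

The order $-3$ enters the proof of Theorem 5.1 only through (5.3). The sum gains about $2^{n-1}$ bits over the uniform measure by position $N=2^{n^{O(1)}}$. This exceeds $g_3(N,1-t)$ but need not exceed $g_2(N,1-t)$, in agreement with the failure of the theorem in order $-2$ [4, Section 7].
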